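\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[Dominant Verma modules and maximal ideals]{On dominant Verma modules and maximal ideals for the periplectic Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which simple modules occur in a dominant Verma module of integral highest weight, for the periplectic Lie superalgebra $\pe(n)$ and for $\gl(m|n)$. The answer is a marriage condition for a family of intervals computed by odd reflections. For $\pe(n)$ it describes all primitive ideals above a given minimal one. We also classify the maximal ideals of $U(\pe(n))$ attached to integral weights.
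\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Over a semisimple Lie algebra, a dominant Verma module of integral highest weight has every simple module of $\cO$ with its central character as a composition factor \cite{BGG}. Each central character also determines one minimal primitive ideal and one maximal ideal. For Lie superalgebras these statements fail at atypical weights. The purpose of this paper is to find what replaces them.

The problem is most acute for the periplectic Lie superalgebra $\pe(n)$. Its primitive ideals are known as a set \cite{Le}. Chen and Coulembier \cite{CC} proved that their inclusions are governed by the composition factors of twisted simple modules, hence by the Jantzen middles. Chen \cite{Ch} then showed that every atypical integral block contains a non-semisimple Jantzen middle, and so has no Kazhdan--Lusztig theory in the sense of Cline, Parshall and Scott. The usual way of finding these composition factors is therefore unavailable. Explicit results are known for finite-dimensional modules \cite{B+9} and for $\pe(2)$ \cite{CC}. Chen and Peng \cite{CP} treated $\pe(3)$ and weakly typical weights, and gave sufficient conditions for certain multiplicities to be non-zero.

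For $\gl(m|n)$, Verma multiplicities are values of Brundan's Kazhdan--Lusztig polynomials \cite{Br,CLW,BLW}. Unlike in the even case, the Bruhat order does not decide which of them vanish. A closed rule is known for finite-dimensional Kac modules \cite{Br}. The singly atypical part of the primitive spectrum was studied by Coulembier and Musson \cite{CMu}.

\subsection{}
Let $\g=\pe(n)$. A \emph{word} is an element $b\in\Z^n$, and its entries are its \emph{letters}. Let $M(b)$ and $L(b)$ be the Verma module and the simple module of highest weight $b-\rho$ for the standard Borel subalgebra, where $\rho=(n-1,\dots,1,0)$. Put $J(b)=\Ann L(b)$. Up to tensoring with a one-dimensional module, these are all the integral weights. A word is \emph{dominant} if it is weakly decreasing. We write $b^+$ and $b^-$ for the weakly decreasing and weakly increasing rearrangements of $b$, and $b_{\ge p}$ for the subword of letters $\ge p$.

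Odd reflections take the following form. Move the last letter of $b$ to the left past all other letters. Whenever it passes a letter that exceeds its current value by one, increase both by one. Let $u$ be its final value and $b'$ the word formed by the other $n-1$ letters. We write $b\rightsquigarrow(b',u)$ and define recursively
\[
b^r=((b')^r,u).
\]
Up to a shift, $b^r$ is the highest weight of $L(b)$ for the reverse Borel subalgebra.

An \emph{arc} is a set $[p,q]=\{p,p+2,\dots,q\}$, where $p\le q$ have the same parity. For $I=[p,q]$ put
\begin{equation}\label{eq:N}
N_I(b)=\text{the number of letters of $(b_{\ge p})^r$ that lie in $I$}.
\end{equation}
We shall see that there is a unique multiset $\cA(b)$ of $n$ arcs such that, for every $I$, exactly $N_I(b)$ of them are contained in $I$.

\begin{thmA}
Let $\g=\pe(n)$ and $a,b\in\Z^n$, with $a$ dominant. The following are equivalent.
\begin{enumerate}
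\item $[M(a):L(b)]\neq0$.
\item $J(a^-)\subseteq J(b)$.
\item Every arc $I$ contains at least $N_I(b)$ letters of $a$.
\item The members of $\cA(b)$ can be listed as $I_1,\dots,I_n$ with $a_k\in I_k$ for all $k$.
\end{enumerate}
\end{thmA}

The minimal ideals among the $J(b)$ are exactly the $J(a^-)$, so Theorem~A describes the closure of each of them in the primitive spectrum. No regularity or typicality is assumed.

The method also applies to $\gl(m|n)$ with its standard Borel subalgebra. Here $\rho=\rho_{\bar0}-\rho_{\bar1}$, and a weight $\lambda$ is labelled by $b=(x|y)\in\Z^m\times\Z^n$, where $x_i=(\lambda+\rho,\epsilon_i)$ and $y_j=(\lambda+\rho,\delta_j)$. It is dominant if $x$ is weakly decreasing and $y$ is weakly increasing. To form $b^r$, move $y_1,\dots,y_n$ in turn to the left past all $x$-letters, increasing both letters by one whenever two equal letters cross.

\begin{thmB}
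Let $\g=\gl(m|n)$ and let $a$ be dominant. Then $[M(a):L(b)]\neq0$ if and only if $a$ and $b$ have the same central character and, for all integers $p\le q$, the word $a$ has at least as many $x$-letters in $\{p,p+1,\dots,q\}$ as $(b_{\ge p})^r$.
\end{thmB}

Our last result concerns the other end of the primitive spectrum of $\pe(n)$. The \emph{cap diagram} of a finite set $S\subset\Z$ is obtained as follows. Put an opening bracket at $s-\frac12$ for each $s\in S$, put a closing bracket at every other point of $\Z+\frac12$, and join matching brackets. We identify the cap from $p-\frac12$ to $q+\frac12$ with the arc $[p,q]$.

Call $c\in S$ \emph{repeatable} if $[c,c]$ is a cap and the caps $C_1,\dots,C_h$ over it, listed from the inside out, satisfy
\begin{equation}\label{eq:rep}
\text{$h$ is even, and for odd $j$ the only cap directly under $C_{j+1}$ is $C_j$.}
\end{equation}
A dominant word is \emph{admissible} if each letter occurring more than once is repeatable in its set of letters. For example, $(2,2,1,0)$ is admissible, while $(1,1,0)$ and $(3,0,0,-1,-2)$ are not.

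\begin{thmC}
Let $\g=\pe(n)$. The map $b\mapsto J(b)$ is a bijection from the admissible words onto the maximal ideals of $U(\g)$ of the form $J(d)$, $d\in\Z^n$.
\end{thmC}

We do not compute the non-zero multiplicities. For non-dominant Verma modules, Theorems A and B give only necessary conditions.

\subsection{}
Section~\ref{s:pre} sets up a calculus of characters, and Section~\ref{s:arcs} constructs $\cA(b)$. Theorems A, B and C are proved in Sections~\ref{s:A}, \ref{s:B} and \ref{s:C}.

We use several earlier ideas. Odd reflections were combined with even Weyl group combinatorics to produce inclusions of primitive ideals in \cite{CM}, and translation functors were used to obstruct inclusions in \cite{CMu}. The compatibility of odd reflections with crystals appears in \cite{Ku}. The construction of $\cA(b)$ and the proof of Proposition~\ref{p:word} adapt the description of Lusztig data and Mirkovi\'c--Vilonen polytopes by crystal reflections \cite{Sa,BKK}.

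\section{Preliminaries}\label{s:pre}

We work over $\mathbb C$ and identify a module with its parity shift. Except in Section~\ref{s:B}, $\g=\pe(n)=\g_{-1}\oplus\g_0\oplus\g_1$. Here $\g_0=\gl(n)$, the roots of $\g_1$ are $\epsilon_i+\epsilon_j$ ($i\le j$), and those of $\g_{-1}$ are $-\epsilon_i-\epsilon_j$ ($i<j$). The standard Borel subalgebra contains $\g_1$. The Weyl group is $W=\mathfrak S_n$.

\subsection{Numerators}
The character of a module in $\cO$ with weights in $\Z^n$ is a rational function of the variables $z_i=e^{\epsilon_i}$. Its \emph{numerator} is its quotient by
\[
D_n=\prod_{i<j}\frac{1+z_i^{-1}z_j^{-1}}{z_i-z_j}.
\]
Thus $M(a)$ has numerator $z^a$. Let $\chi_b$ be the numerator of $L(b)$, and let $K_n$ be the vector space with basis $\{\chi_b\}$. An element of $K_n$ is \emph{positive} if its coordinates in this basis are non-negative integers.

Let $\chi_b^0$ be the character of the simple $\g_0$-module of highest weight $b-\rho$, multiplied by $\prod_{i<j}(z_i-z_j)$. It is a combination of the monomials $z^{wb}$, $w\in W$, and its lexicographically largest monomial is $z^b$.

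\begin{lem}\label{l:lead}
The functions $\chi_b$ have the following leading terms.
\begin{enumerate}
\item If $b=(v,y)$, the leading term as $z_1\to\infty$ is $z_1^v\chi_y(z_2,\dots,z_n)$.
\item If $b\rightsquigarrow(b',u)$, the leading term as $z_n\to0$ is $z_n^u\chi_{b'}(z_1,\dots,z_{n-1})$.
\item The highest and lowest homogeneous parts, that is, the leading terms under $z\mapsto tz$ as $t\to\infty$ and $t\to0$, are $\chi^0_b$ and $\chi^0_{b^r}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a $\Z$-grading of $\g$ defined by an element of the Cartan subalgebra, an extreme graded piece of a simple module is simple over the degree zero subalgebra. We apply this to the first coordinate, the last coordinate and the sum of the coordinates. Part (1) follows from $D_n\sim z_1^{1-n}D_{n-1}$.

For (2) we perform the odd reflections in $\epsilon_i+\epsilon_n$ for $i=n-1,\dots,1$. By \cite[Lemma 1]{PS}, such a reflection leaves the highest weight $\lambda$ unchanged if $\lambda_i=\lambda_n$, and subtracts the root otherwise. Removing $2\epsilon_n$ from the Borel subalgebra has no effect on $\lambda$. Before step $i$, give the moving letter the value $\lambda_n+n-1-i$. Then $\lambda_i=\lambda_n$ exactly when $b_i$ exceeds this value by one. The final weight therefore has last coordinate $u-n+1$ and $i$-th coordinate $b'_i-(n-1-i)-2$. Now use $D_n\sim z_n^{1-n}(z_1\cdots z_{n-1})^{-2}D_{n-1}$.

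Iterating, the highest weight for the reverse Borel subalgebra is $b^r-\rho-(n-1,\dots,n-1)$. This gives (3).
\end{proof}

The rule $\rightsquigarrow$ is invertible, so in each of the four limits the leading terms of the $\chi_b$ are linearly independent. Hence, for $X\in K_n$:
\begin{equation}\label{eq:lead}
\text{if the leading term of $\chi_b$ occurs in that of $X$, then $\chi_b$ occurs in $X$.}
\end{equation}

The duality on $\cO$ acts on weights by $-w_0$; see \cite{CC}. Together with a one-dimensional twist and Lemma~\ref{l:lead}, it gives
\begin{equation}\label{eq:dual}
\chi_b(z_n^{-1},\dots,z_1^{-1})=\chi_{b^\sharp}(z_1,\dots,z_n),\qquad b^\sharp:=(-b^r_n,\dots,-b^r_1).
\end{equation}

\subsection{Twisting functors and primitive ideals}
Let $s$ be the reflection in a simple even root $\alpha$. If $L(b)$ is $\alpha$-finite, then $s\chi_b=-\chi_b$. Otherwise $s\chi_b$ is the numerator of the twisted module $T_sL(b)$; see \cite{AS,CC}. So $W$ acts on $K_n$, and $1+s$ preserves positivity.

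For positive $X$, let $\langle X\rangle$ be the set of words $d$ such that $\chi_d$ occurs in $wX$ for some $w\in W$. Products of elements $1+s$ span the group algebra, so we may use them instead of the $w$. By positivity, $d\in\langle X\rangle$ then implies $\langle\chi_d\rangle\subseteq\langle X\rangle$.

Write $b\preceq d$ if $d\in\langle\chi_b\rangle$. This is the preorder generated by the relations $[T_sL(b):L(d)]\ne0$. By \cite[Section 4]{CC}, which extends \cite{Co}, the primitive ideals containing $J(b)$ are all of the form $J(d)$, and
\begin{equation}\label{eq:prim}
J(b)\subseteq J(d)\iff b\preceq d.
\end{equation}

Recall that Knuth equivalence is generated by $(i,k,j)\sim(k,i,j)$ for $i\le j<k$ and $(j,i,k)\sim(j,k,i)$ for $i<j\le k$.

\begin{lem}\label{l:order}\leavevmode
\begin{enumerate}
\item If $d\sim b$ or $d\sim b^+$, then $b\preceq d$. The same holds if $d^r\sim(b^r)^+$.
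\item If $b\preceq d\preceq b$, then $b,d$ have the same letters, and so do $b^r,d^r$.
\item If $y\preceq d$, then $(v,y)\preceq(v,d)$ for every $v\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The analogue of \eqref{eq:prim} holds for $\g_0$ and the $\chi^0_b$. For $\g_0$, Knuth equivalent words give the same primitive ideal, and the dominant word gives the largest one with a given central character; see \cite[Chapters 5 and 7]{Ja}. So (1) follows from Lemma~\ref{l:lead}(3) and \eqref{eq:lead}.

In (2), the highest parts of $\chi_b$ and $\chi_d$ must have the same degree. Hence $\chi_d^0$ occurs in a translate of $\chi_b^0$, and $d$ is a rearrangement of $b$. The same applies to the lowest parts. Part (3) follows from Lemma~\ref{l:lead}(1) and \eqref{eq:lead}.
\end{proof}

\subsection{Inserting a letter}
For $y\in\Z^{n-1}$ and $c\in\Z$, the function $z_1^c\chi_y(z_2,\dots,z_n)$ is the numerator of a module parabolically induced from $\gl(1)\oplus\pe(n-1)$. So it is positive. We write
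\[
y\xrightarrow{c}b\quad\text{if}\quad b\in\langle z_1^c\chi_y\rangle .
\]

\begin{lem}\label{l:ins}\leavevmode
\begin{enumerate}
\item If $X\in K_{n-1}$ is positive, $y\in\langle X\rangle$ and $y\xrightarrow{c}b$, then $b\in\langle z_1^cX\rangle$.
\item The relation $y\xrightarrow{c}b$ depends only on the Knuth classes of $y$ and $b$.
\item If $b$ arises from $y$, or $b^r$ from $y^r$, by inserting a letter $c$ in any position, then $y\xrightarrow{c}b$.
\item If $y\xrightarrow{c}b$, then $(v,y)\xrightarrow{c}(v,b)$.
\item If $y\rightsquigarrow(y',u)$ and $b\rightsquigarrow(b',u)$ with the same $u$, and $y'\xrightarrow{c}b'$, then $y\xrightarrow{c}b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose products $h,h'$ of elements $1+s$ such that $\chi_y$ occurs in $hX$ and $\chi_b$ occurs in $h'(z_1^c\chi_y)$. By positivity, $\chi_b$ occurs in $h'h(z_1^cX)$.

(2) This follows from (1) and Lemma~\ref{l:order}(1).

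(3) If the position is $k$, consider the translate $z_k^c\chi_y(z_1,\dots,\widehat{z_k},\dots,z_n)$. Its highest homogeneous part has lexicographically largest monomial $z^b$, or its lowest part has lexicographically largest monomial $z^{b^r}$. That part therefore involves $\chi^0_b$, respectively $\chi^0_{b^r}$, and \eqref{eq:lead} applies.

(4) Suppose that $\chi_b$ occurs in $w(z_2^c\chi_y)$, written in the variables $z_2,\dots,z_n$. Apply \eqref{eq:lead} to $w(z_2^c\chi_{(v,y)}(z_1,z_3,\dots,z_n))$ as $z_1\to\infty$.

(5) The argument is the same as for (4), with $z_n\to0$.
\end{proof}

\section{The arcs of a weight}\label{s:arcs}

\subsection{A process on words}
In this section we also allow \emph{starred} letters $c^*$, $c\in\Z$. For $i\in\Z$, call the letters $i+1$ and $(i-1)^*$ \emph{$i$-opening}, and the letters $i$ and $i^*$ \emph{$i$-closing}. Match them in a word $b$ as brackets, each opening letter with a closing letter to its right. Let $\varphi_i(b)$ be the number of unmatched closing letters. Let $e_ib$ be obtained by changing every unmatched $i+1$ to $i$ and every unmatched $(i-1)^*$ to $i^*$. This is the tensor product rule for $\mathfrak{sl}_2$-crystals, and $e_i$ is the maximal power of a crystal operator.

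Operators $e_i$ with indices of the same parity involve disjoint sets of letters. For $\varepsilon\in\Z/2$ define
\[
b^{(0)}=b,\qquad b^{(t+1)}=\Big(\prod_{i\equiv\varepsilon+t}e_i\Big)b^{(t)}.
\]
Let $\cA(b)$ be the multiset in which $[i-t,i+t]$ has multiplicity $\varphi_i(b^{(t)})$, computed with $\varepsilon\equiv i-t$.

At time $t$ each letter is opening or closing for exactly one index $i\equiv\varepsilon+t$. Directly from the definitions,
\begin{equation}\label{eq:close}
\text{a letter is closing at time $t+1$}\iff\text{it is opening and matched at time $t$}.
\end{equation}
Whether an opening letter is matched depends only on the letters to its right.

\begin{lem}\label{l:moves}\leavevmode
\begin{enumerate}
\item Putting a letter $v$ in front of $b$ adds $[v,v]$ to $\cA(b)$ and replaces some arcs $[p,q]$ of $\cA(b)$ by $[p,q+2]$. The same holds for $v^*$, with $[p-2,q]$ in place of $[p,q+2]$.
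\item $\cA(b)$ does not change if the last letter $c$ is replaced by $c^*$.
\item $\cA(b)$ does not change under the following replacement of adjacent letters:
\begin{equation}\label{eq:swap}
(c,d^*)\mapsto(d^*,c)\quad(c\ne d+1),\qquad (d+1,d^*)\mapsto((d+1)^*,d+2).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The new letter does not affect the evolution of the others. At time $0$ it contributes $[v,v]$. Whenever it is $i$-opening and matched at time $t$, one copy of $[i-t,i+t]$ is lost. At time $t+1$ it is then closing and unmatched, for the index $i+1$ if it is unstarred and $i-1$ if it is starred. This contributes $[i-t,i+t+2]$, respectively $[i-t-2,i+t]$. By \eqref{eq:close} nothing else changes.

(2) By \eqref{eq:close}, the last letter can be closing only at time $0$, when $c$ and $c^*$ are closing for the same index. When it is opening, it affects no other letter.

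(3) It suffices to check that \eqref{eq:swap} is an isomorphism of $i$-crystals on two-letter words. It sends the string $(i+1,(i-1)^*)$, $(i,(i-1)^*)$, $(i,i^*)$ to the string $((i-1)^*,i+1)$, $(i^*,i+1)$, $(i^*,i)$. The words $(i+1,i^*)$ and $(i-1,(i-2)^*)$ have no unmatched brackets, and neither do their images. Every other word contains at most one bracket, and the check is immediate.
\end{proof}

\subsection{Ends of arcs}

\begin{prop}\label{p:arcs}
Let $b\in\Z^n$.
\begin{enumerate}
\item $\cA(b)$ has $n$ members. Their left ends are the letters of $b$, and their right ends are the letters of $b^r$.
\item The arcs of $\cA(b)$ with left end $\ge p$ form $\cA(b_{\ge p})$.
\item Exactly $N_I(b)$ members of $\cA(b)$ are contained in the arc $I$.
\item $\cA(b^\sharp)=\{[-q,-p]:[p,q]\in\cA(b)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The number of arcs and their left ends are given by Lemma~\ref{l:moves}(1). Star the last letter and move it to the left by \eqref{eq:swap}. If $b\rightsquigarrow(b',u)$, the result is $(u^*,b')$. Repeating this on $b'$, we see that $b$ has the same arcs as $((b_n^r)^*,\dots,(b_1^r)^*)$. Lemma~\ref{l:moves}(1) now gives the right ends. The substitution $c^*\mapsto-c$ turns this word into $b^\sharp$ and $i$-brackets into $(-i)$-brackets, which proves (4).

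For $\varepsilon\equiv p$, induction on $t$ shows that $(b^{(t)})_{\ge p+t}$ depends only on $b_{\ge p}$. So the arcs with left end $p$ depend only on $b_{\ge p}$. This proves (2). Part (3) follows from (1), (2) and \eqref{eq:N}.
\end{proof}

Property (3) determines $\cA(b)$, by induction on the length of $I$. The next lemma is needed only for Theorem~C.

\begin{lem}\label{l:fill}
Let $b\in\Z^n$, $[p,q]\in\cA(b)$ and $c\in[p,q]$ with $c>p$. Then either $c-1$ is the right end of an arc of $\cA(b)$, or $c$ is the left end of an arc of $\cA(b)$ whose right end is less than $q$.
\end{lem}

\begin{proof}
By Proposition~\ref{p:arcs}(4) we may prove the mirror statement: for $c=p+2s<q$ with $s\ge0$, either $c+1$ is a letter of $b$, or $c$ is the right end of an arc with left end greater than $p$.

Run the process with $\varepsilon\equiv p$. Tracing $[p,q]$ backwards by \eqref{eq:close}, we find the letter $p+s+1=c+1-s$ in $b^{(s)}$. Let $t\le s$ be minimal such that $b^{(t)}$ contains $c+1-t$. If $t=0$ we are done. Otherwise $b^{(t-1)}$ contains no letter $c+2-t$. It therefore contains the letter $c+1-t$, which is closing and unmatched. This gives the arc $[c+2-2t,c]$, whose left end exceeds $p$.
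\end{proof}

\section{Dominant Verma modules for $\pe(n)$}\label{s:A}

\subsection{Necessity}
Define operators on Laurent polynomials by
\[
F_iz^a=\sum_{k:\,a_k=i}z_kz^a,\qquad E_iz^a=\sum_{k:\,a_k=i+1}z_k^{-1}z^a .
\]
They give the action of $\mathfrak{sl}_\infty$ on the $n$-th tensor power of its natural module, and they are induced by translation functors for $\g_0$. We use the following consequence of the crystal structure on simple $\g_0$-modules; see \cite[Chapter 4]{BK} and \cite[Sections 5 and 7.4]{CR}. The vector $F_i^{\varphi_i(b)}\chi_b^0$ is non-zero and killed by $F_i$, and the opposite extreme vector of the $\mathfrak{sl}_2$-module it generates is proportional to $\chi^0_{e_ib}$.

\begin{prop}\label{p:word}
Let $I=[p,q]$. There are integers $i_1,\dots,i_k\in\{p,p+1,\dots,q\}$, with $k\ge0$, such that
\[
F_{i_k}\cdots F_{i_1}\chi^0_b\ne0\qquad\text{and}\qquad\sum_j(-1)^{i_j-p}\ge N_I(b).
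\]
\end{prop}

\begin{proof}
Let $\mathfrak s$ be the simple Lie algebra generated by $E_i,F_i$ for $p\le i\le q$, and let $\mathfrak n$ be generated by these $F_i$. For a real element $\gamma$ of the Cartan subalgebra of $\mathfrak s$, let $\gamma_i$ be its eigenvalue on $F_i$. For a non-zero weight vector $v$, let $m_\gamma(v)\ge0$ be the maximum of $\sum_j\gamma_{i_j}$ over all sequences with $F_{i_k}\cdots F_{i_1}v\neq0$. Write $\sigma_i$ for the simple reflections of $\mathfrak s$ and for their lifts to the group. We claim that
\begin{equation}\label{eq:refl}
m_\gamma(\chi_b^0)\ge\gamma_i\varphi_i(b)+m_{\sigma_i\gamma}(\chi^0_{e_ib})\qquad\text{if }\gamma_i\ge0.
\end{equation}

Put $v=F_i^{\varphi_i(b)}\chi_b^0$. Then $m_\gamma(\chi_b^0)\ge\gamma_i\varphi_i(b)+m_\gamma(v)$, and $\chi^0_{e_ib}$ is proportional to $\sigma_iv$. Let $\mathfrak n_i\subset\mathfrak n$ be spanned by the root vectors other than $F_i$. It is stable under $\sigma_i$, and $U(\mathfrak n)=\mathbb C[F_i]U(\mathfrak n_i)$. Since $(\sigma_i\gamma)_i\le0$, the maximum defining $m_{\sigma_i\gamma}(\sigma_iv)$ is attained on $U(\mathfrak n_i)\sigma_iv=\sigma_iU(\mathfrak n_i)v$. It is therefore at most $m_\gamma(v)$. This proves \eqref{eq:refl}.

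Start with $\gamma_i=(-1)^{i-p}$. In round $t=0,1,\dots,(q-p)/2$, apply \eqref{eq:refl} for all $i\in[p+t,q-t]$. The reflection $\sigma_i$ negates $\gamma_i$ and adds its old value to $\gamma_{i\pm1}$. By induction, at the start of round $t$ the current $\gamma$ equals $1$ on $[p+t,q-t]$ and $-1$ at the indices in between.

Also by induction, the letters of the current word between $p+t$ and $q+1-t$ agree in position and value with those of $b^{(t)}$, taken with $\varepsilon\equiv p$. Indeed, the operators omitted in round $t$ do not involve this range. Hence, for the initial $\gamma$,
\[
m_\gamma(\chi_b^0)\ge\sum_t\ \sum_{i\in[p+t,q-t]}\varphi_i(b^{(t)}).
\]
The right side counts the arcs of $\cA(b)$ inside $I$, so it equals $N_I(b)$.
\end{proof}

The generalized eigenspaces of the fake Casimir operator on $-\otimes\mathbb C^{n|n}$ define exact functors $\Theta_i$ on $\cO$; see \cite{B+9} and \cite[Section 5]{CC}. With suitable indexing, $\Theta_iM(a)$ is filtered by the modules
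\begin{equation}\label{eq:theta}
M(a+\epsilon_k)\ \text{ and }\ M(a-\epsilon_k),\qquad\text{for all $k$ with }a_k=i.
\end{equation}

\begin{prop}\label{p:nec}
If $[M(a):L(b)]\ne0$, then each arc $I$ contains at least $N_I(b)$ letters of $a$.
\end{prop}

\begin{proof}
Modulo simple characters of arbitrarily low degree, $\chi_b$ is a finite combination of monomials. So by \eqref{eq:theta}, $\Theta_i$ acts termwise as $F_i+E_{i-1}$ on the expansion of $\chi_b$ by decreasing degree. For the sequence in Proposition~\ref{p:word}, the numerator of $\Theta_{i_k}\cdots\Theta_{i_1}L(b)$ thus has highest part $F_{i_k}\cdots F_{i_1}\chi_b^0\ne0$. By exactness, $\Theta_{i_k}\cdots\Theta_{i_1}M(a)\ne0$.

Let $I=[p,q]$ and $p\le i\le q$. Changing a letter $i$ to $i\pm1$ lowers the number of letters in $I$ by exactly $(-1)^{i-p}$. This number is non-negative for any Verma factor of $\Theta_{i_k}\cdots\Theta_{i_1}M(a)$. So $a$ has at least $\sum_j(-1)^{i_j-p}\ge N_I(b)$ letters in $I$.
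\end{proof}

\subsection{Sufficiency}

\begin{prop}\label{p:pieri}
Let $p$ be the smallest letter of $b$, and let $\bar b$ be obtained by deleting the leftmost $p$. Then $\cA(b)$ consists of $\cA(\bar b)$ and one more arc $[p,q]$, and
\[
\bar b\xrightarrow{c}b\qquad\text{for every }c\in[p,q].
\]
\end{prop}

\begin{proof}
By Proposition~\ref{p:arcs}(1,2), the first assertion says that the letters of $b^r$ are those of $\bar b^r$ together with $q$. By Lemmas~\ref{l:order} and \ref{l:ins}(2), both assertions depend only on the Knuth classes of $b$ and $\bar b$. Call the leftmost $p$ \emph{marked}. We use induction on $n$, the case $n=1$ being clear.

\emph{Case 1: the marked letter is not last.} Apply $\rightsquigarrow$ to $b$. The moving letter is always at least $p$, so nothing happens when it passes the marked letter. Hence $b\rightsquigarrow(b',u)$ and $\bar b\rightsquigarrow(\overline{b'},u)$ with the same $u$. Here the marked letter is still the leftmost smallest letter of $b'$. The assertions follow from those for $b'$ and Lemma~\ref{l:ins}(5).

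\emph{Case 2: $b=(\bar b,p)$ and $\bar b$ is not strictly decreasing.} Take the last pair of adjacent letters $(i,j)$ in $\bar b$ with $i\le j$. If a letter $k$ of $\bar b$ follows it, then $k<j$. A Knuth relation turns $(i,j,k)$ into $(j,i,k)$ if $i\le k$, and into $(i,k,j)$ if $k<i$. In both cases the last weak ascent moves to the right. So we may assume that $\bar b$ ends in $(i,j)$ with $p<i\le j$. Then $(i,j,p)\sim(i,p,j)$, and we are in Case~1.

\emph{Case 3: $b$ is strictly decreasing.} The first assertion follows from Proposition~\ref{p:arcs}(2). The modules $L(b)$ and $L(\bar b)$ are finite-dimensional, so $b^r$ and $\bar b^r$ are strictly decreasing. Thus $b^r$ arises from $\bar b^r$ by inserting $q$, and $\bar b\xrightarrow{q}b$ by Lemma~\ref{l:ins}(3).

Now write $b=(v,y)$. By Lemma~\ref{l:moves}(1), the arc of $y$ starting at $p$ ends at $q$ or $q-2$. Induction and Lemma~\ref{l:ins}(4) give $\bar b\xrightarrow{c}b$ for the remaining $c\in[p,q]$.
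\end{proof}

\subsection{Proof of Theorem A}
Proposition~\ref{p:nec} gives (1)$\Rightarrow$(3).

The union of any subfamily of $\cA(b)$ is the disjoint union of the maximal arcs it contains, and each member of the subfamily lies in one of them. So (3) implies the hypothesis of Hall's marriage theorem, which gives (4).

Assume (4). By Proposition~\ref{p:pieri}, Lemma~\ref{l:ins}(1) and induction on $n$, we have $b\in\langle z^a\rangle$. This means that $L(b)$ occurs in $M(wa)$ for some $w\in W$. The inclusions between Verma modules of $\g_0$ induce $M(wa)\subseteq M(a)$. Thus (1) holds. This also shows that (1) is equivalent to $b\in\langle z^a\rangle$.

Finally, $M(a^-)$ is simple by \cite[Lemma 5.11]{CC}. Hence $\langle z^a\rangle=\langle\chi_{a^-}\rangle$, and \eqref{eq:prim} gives (1)$\Leftrightarrow$(2). \qed

\medskip

Every $J(b)$ contains $J(b^-)$. Since $(b^-)^r=b^-$, all arcs of $b^-$ are single points. So distinct ideals $J(a^-)$ are incomparable, and they are exactly the minimal ones.

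\begin{cor}\label{c:mono}
Let $I$ be an arc. If $J(b)\subseteq J(d)$, then $N_I(d)\le N_I(b)$. If $y\xrightarrow{c}d$, then $N_I(d)\le N_I(y)+|I\cap\{c\}|$.
\end{cor}

\begin{proof}
By Theorem~A, $N_I(b)$ is the least number of letters in $I$ of a word $a$ with $b\in\langle z^a\rangle$. Now use the transitivity of $\preceq$ and Lemma~\ref{l:ins}(1).
\end{proof}

\begin{ex}
For $\pe(2)$ we have $\cA(c+1,c)=\{\{c+1\},\{c,c+2\}\}$, and all other words have only one-point arcs. The primitive ideals strictly above $J(1,2)$ are therefore $J(2,1)$ and $J(1,0)$. They belong to the two factors of the non-semisimple Jantzen middle found in \cite{Ch}.

For $\pe(3)$, the arcs of $(0,-1,-2)$ are $\{0\}$, $\{-1,1\}$ and $\{-2,0,2\}$. So $L(0,-1,-2)$ occurs in $M(2,0,-1)$. Yet $(0,-1,-2)$ cannot be reached from $(2,0,-1)$ by permutations and the moves $(c+1,c)\mapsto(c,c-1)$. Thus a strong linkage principle built from the Verma modules of $\pe(2)$ would be false.
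\end{ex}

\section{Dominant Verma modules for $\gl(m|n)$}\label{s:B}

In this section $\g=\gl(m|n)$. Let $\nu_c(b)$ be the number of $x$-letters of $b$ equal to $c$, minus the number of such $y$-letters. The central character of $L(b)$ is equivalent to the data $(\nu_c(b))_{c\in\Z}$. These numbers are preserved by $b\mapsto b^r$.

\subsection{Necessity}
Regard a $y$-letter $d$ as the starred letter $(d-1)^*$. The crossing rule defining $b^r$ is then \eqref{eq:swap}, so it commutes with the crystal operators. The $i$-opening letters are the $x$-letters $i+1$ and the $y$-letters $i$. The $i$-closing letters are the $x$-letters $i$ and the $y$-letters $i+1$.

There is an exact translation functor $F_i$ such that $F_iM(a)$ is filtered by the Verma modules obtained by making one $i$-closing letter of $a$ opening. If $\varphi_i(b)>0$, then $F_iL(b)$ has the composition factor $L(f_ib)$, where $f_i$ makes the rightmost unmatched closing letter opening \cite{Ku}.

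Suppose that $[M(a):L(b)]\neq0$, and put $P=\{p,p+1,\dots,q\}$. Apply operators $f_i$ with $p\le i<q$ to $b$ for as long as possible. Each time, replace $M(a)$ by a Verma factor of $F_iM(a)$ in which the new simple module occurs. This changes neither side of the inequality in Theorem~B. So we may assume that $\varphi_i(b)=0$ for $p\le i<q$.

Now form $(b_{\ge p})^r$, moving one $y$-letter at a time to the left of the $x$-letters. The vanishing of these $\varphi_i$ persists. We claim that every $y$-letter that has been moved and lies in $P$ is smaller than all $x$-letters.

Suppose that this holds at some stage. An $x$-letter $i<q$ must be matched, and by assumption it cannot be matched with a $y$-letter $i$. So it has an $x$-letter $i+1$ to its left. Let the next $y$-letter be $c\in P$. If $c$ is smaller than all $x$-letters, it passes unchanged. Otherwise $c$ occurs among the $x$-letters. The moving letter then meets $c,c+1,\dots,q$ in succession and leaves $P$. Since letters never decrease, the claim follows.

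Thus no element of $P$ is both an $x$-letter and a $y$-letter of $(b_{\ge p})^r$. The number of its $x$-letters in $P$ is therefore
\[
\sum_{c\in P}\max(0,\nu_c(b))=\sum_{c\in P}\max(0,\nu_c(a)).
\]
This is at most the number of $x$-letters of $a$ in $P$, as required.

\subsection{Sufficiency}
Normalize numerators so that $M(x|y)$ has numerator $\prod z_i^{x_i}\prod t_j^{-y_j}$, where $t_j=e^{\delta_j}$. The argument of Lemma~\ref{l:lead} now gives four one-variable limits. The limits $z_1\to\infty$ and $t_n\to0$ split off $x_1$ and $y_n$. The limits $z_m\to0$ and $t_1\to\infty$ split off $x_m$ and $y_1$ after they have crossed all letters of the other kind. The two extreme graded pieces are again labelled by $b$ and $b^r$.

Multiplication by $z_1^c$ or $t_n^{-c}$ is parabolic induction. Hence Lemmas~\ref{l:order} and \ref{l:ins} hold with the same proofs. Here $W=\mathfrak S_m\times\mathfrak S_n$, Knuth relations are applied to $x$ and to the reverse of $y$, and we may insert an $x$-letter, a $y$-letter or a pair $(c|c)$.

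Let $p$ be the smallest letter of $b=(x|y)$, occurring $k$ times in $x$ and $l$ times in $y$. In forming $b^r$, the letters $p$ that change are the last $\min(k,l)$ in $x$ and the first $\min(k,l)$ in $y$. If $k>l$, let $\bar b$ be obtained by deleting the first $p$ in $x$. If $k<l$, delete the last $p$ in $y$. In both cases $b$ and $b^r$ arise from $\bar b$ and $\bar b^r$ by inserting that letter. If $k=l$, mark both of these letters and let $\bar b$ be obtained by deleting them.

\begin{prop}\label{p:pieri2}
Suppose that $k=l$. Then the letters of $b^r$ are those of $\bar b^r$ together with a pair $(q|q)$, where $q>p$. Moreover $\bar b\xrightarrow{(c|c)}b$ for all integers $c$ with $p\le c\le q$.
\end{prop}

\begin{proof}
We use induction on $m+n$. If $x_m$ is not marked, move it past all $y$-letters. It does not interact with the marked $y$-letter. This is clear if $x_m>p$. If $x_m=p$, then $l\ge2$ and it first meets an unmarked $p$. The remaining word again has equally many letters $p$ of both kinds, and we conclude as in Case~1 of Proposition~\ref{p:pieri}. The same applies if $y_1$ is not marked. The Knuth relations of Case~2 now reduce us to the situation where $x$ is strictly decreasing and $y$ is strictly increasing.

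In this situation, put an opening bracket at each common letter of $x$ and $y$, and a closing bracket at each integer that is a letter of neither. Then $b^r$ is obtained by moving each common letter to its matching bracket. This familiar rule (cf.\ \cite{Br}) follows by induction on $m$. If $x_m$ is not in $y$, it crosses unchanged, and its removal affects no matched bracket. Otherwise let $x_m,\dots,u-1$ be consecutive letters of $y$, with $u$ not in $y$. These letters each increase by one, and $x_m$ leaves with the value $u$. If $u$ is not in $x$, it was the first matched closing bracket and now becomes a $y$-letter. If $u$ is in $x$, it now becomes a common letter. In both cases the number of brackets still open just beyond $u$ is unchanged, which gives the inductive step.

Let $q$ be the position matching $p$. Both $b^r$ and $\bar b^r$ are regular dominant, so $b^r$ arises from $\bar b^r$ by inserting $(q|q)$. Lemma~\ref{l:ins}(3) gives the cases $c=p$ and $c=q$, which suffice if $b=(p|p)$. Otherwise delete a largest letter of $b$, which is $x_1$ or $y_n$. Only closing brackets lie to its right, so the position matching $p$ decreases by at most one. Induction and Lemma~\ref{l:ins}(4) give all $c<q$.
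\end{proof}

\begin{proof}[End of the proof of Theorem B]
Iterate $b\mapsto\bar b$. Record the interval $\{p\}$ when a single $x$-letter is deleted, and $\{p,p+1,\dots,q\}$ when a pair is deleted. This gives $m$ intervals. For every $p$, the right ends of those starting at or after $p$ are the $x$-letters of $(b_{\ge p})^r$.

By Hall's theorem, the inequalities in Theorem~B allow us to match the $x$-letters of $a$ with intervals containing them. Proposition~\ref{p:pieri2} and Lemma~\ref{l:ins}(1,3) then show that $L(b)$ occurs in some $M(a')$ having the same $x$-letters as $a$, up to order. The central characters of $a'$ and $a$ agree, so their $y$-letters agree up to order as well. Hence $M(a')\subseteq M(a)$.
\end{proof}

\section{The maximal ideals for $\pe(n)$}\label{s:C}

\subsection{Arcs of dominant weights}
We identify a finite set $S\subset\Z$ with the strictly decreasing word on its elements. Write $R(S)$ for the set of right ends of its caps. Every point of $\Z+\frac12$ under a cap is an endpoint of a cap. Hence a cap and a cap directly under it have opposite parity as arcs.

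\begin{lem}\label{l:caps}\leavevmode
\begin{enumerate}
\item For a set $S$, the multiset $\cA(S)$ consists of the caps of $S$.
\item Let $b$ be dominant, and let $S_k$ be the set of letters occurring at least $k$ times. Then $b$ is Knuth equivalent to the concatenation of the $S_k$ in any order, and $\cA(b)$ is the multiset union of the $\cA(S_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p,p+1,\dots,u$ be the lowest maximal run of consecutive elements of $S$. Then $S\rightsquigarrow(S',u)$, where $S'$ arises by replacing this run by $p+2,\dots,u+1$. Here $u=\min R(S)$. To the right of $u+\frac12$ the diagrams of $S$ and $S'$ agree, and both enter this region with $u-p$ open brackets. So $R(S)=R(S')\cup\{u\}$. By induction, $R(S)$ is the set of letters of $S^r$. Apply this to every $S_{\ge p}$ and use Proposition~\ref{p:arcs}.

(2) By Greene's theorem, $b$ and all these concatenations have insertion tableaux with column lengths $|S_1|,|S_2|,\dots$. There is only one tableau of this shape and content, so they are Knuth equivalent. By Corollary~\ref{c:mono} they have the same arcs.

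In a family of nested sets, it cannot happen that one set contains $i$ but not $i+1$ while another contains $i+1$ but not $i$. So no brackets are matched between different sets. Thus $\varphi_i$ is additive, $e_i$ acts on each set separately, and the sets remain nested. The formula for $\cA(b)$ follows.
\end{proof}

\subsection{Admissible words give maximal ideals}

\begin{prop}\label{p:rigid}
Let $b$ be admissible, and let $d$ be a word of the same length with $N_I(d)\le N_I(b)$ for all arcs $I$. Then $\cA(d)=\cA(b)$. Consequently $J(b)$ is maximal.
\end{prop}

\begin{proof}
Let $S$ be the set of letters of $b$. No two repeated letters are consecutive integers. So by Lemma~\ref{l:caps}, $\cA(b)$ consists of the caps of $S$ and extra copies of $[c,c]$ for the repeated letters $c$.

We first show, by descending induction on $p$, that each $[p,q]\in\cA(d)$ is a cap of $S$ and that all caps under it belong to $\cA(d)$. Apply Lemma~\ref{l:fill} to $d_{\ge p}$. For $c\in[p,q]$ with $c>p$, it shows that $c-\frac12$ is an endpoint of an arc of $d$ with left end $>p$ and right end $<q$. By induction this arc is a cap.

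For $c=q$ we get a cap $[p_1,q-1]$. If $p_1>p+1$, take $c=p_1-1$. The resulting cap must end at $c-\frac12$, since a cap starting there would have right end at least $q$. Continuing, we obtain adjacent caps $B_1,\dots,B_k\in\cA(d)$ stretching from $p+\frac12$ to $q-\frac12$, with $k=0$ if $p=q$. All caps under them belong to $\cA(d)$ by induction. It remains to see that $[p,q]$ is a cap.

Suppose that some $B_j$ lies over $[c,c]$ for a repeated letter $c\equiv p$. Then $B_j$ is one of $C_1,C_3,\dots$ in \eqref{eq:rep}. So it is the only cap directly under some cap. Hence $k=1$, and that cap is $[p,q]$.

Otherwise, consider the arcs of $b$ properly contained in $[p,q]$. They lie under the $B_j$. Each occurs once in $\cA(b)$ and at least once in $\cA(d)$. So $N_{[p,q]}(d)\le N_{[p,q]}(b)$ forces $[p,q]\in\cA(b)$. This completes the induction.

Next we show that each $I=[p,q]\in\cA(d)$ occurs in $\cA(d)$ at most as often as in $\cA(b)$. If $p=q$, this is the inequality for $I$. If $I$ contains no repeated letter of $b$, then each cap contained in $I$ occurs once in $\cA(b)$ and at least once in $\cA(d)$. So the inequality for $I$ shows that $I$ occurs once.

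In the remaining case $p<q$ and $I$ contains a repeated letter. Then $[p+1,q-1]$ is a cap by \eqref{eq:rep}. Each repeated letter has an even number of caps over it, so all repeated letters under $I$ have the same parity. Thus $[p+1,q-1]$ contains none of them, and it occurs once in $\cA(d)$. So $p+1$ occurs once in $d$, and at most one letter $p$ is matched at time $0$. Hence at most one arc of $d$ with left end $p$ differs from $[p,p]$, and $I$ occurs once.

Both multisets have $n$ members, so they are equal. Finally, if $J(b)\subseteq J(d)$, then Corollary~\ref{c:mono} gives the inequalities, so $d^+=b$. Hence $J(d)\subseteq J(b)$.
\end{proof}

\subsection{A vanishing condition}
For an antisymmetric $f\in K_l$ put
\[
z^c\wedge f=\sum_{j=1}^{l+1}(-1)^{j-1}z_j^c\,f(z_1,\dots,\widehat{z_j},\dots,z_{l+1})\in K_{l+1}.
\]
The antisymmetric elements of $K_l$ are spanned by the $\chi_S$ with $|S|=l$, as one sees by subtracting highest homogeneous parts.

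Entova-Aizenbud and Serganova \cite[Theorem 1]{ES} computed the Duflo--Serganova functor for the root $2\epsilon_l$ on $L(S)$. The result is multiplicity free, and its composition factors are obtained by deleting one outermost cap. Their diagram is ours shifted by $\frac12-l$.

On supercharacters this functor sets the last variable equal to $1$. Up to a scalar, the supercharacter of a simple module is its character evaluated at $\sqrt{-1}\,z$. We also have $D_l|_{z_l=\sqrt{-1}}=D_{l-1}/(z_1\cdots z_{l-1})$, and this twist compensates for the dependence of the shift on $l$. Let $\iota$ denote evaluation of the first variable at $\sqrt{-1}$. By antisymmetry we obtain
\begin{equation}\label{eq:ds}
\iota\chi_S=\sum_{[p,q]\ \text{outermost}}\kappa_p\,\chi_{S\setminus\{p\}},\qquad\kappa_p\in\mathbb C^\times.
\end{equation}

\begin{lem}\label{l:wedge}
If $[c,c]$ is a cap of $S$ and $z^c\wedge\chi_S=0$, then $c$ is repeatable in $S$.
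\end{lem}

\begin{proof}
We use induction on $|S|$. By Lemma~\ref{l:lead}(1,2), the hypotheses are preserved by two operations.
\begin{itemize}
\item[(R)] If $\max S>c$, delete $\max S$. The diagram to the left of $\max S-\frac12$ is unchanged.
\item[(L)] If $S\rightsquigarrow(S',u)$ with $u=\min R(S)<c$, replace $S$ by $S'$. The diagram to the right of $u+\frac12$ is unchanged.
\end{itemize}
Let $C_1,\dots,C_h$ be the caps over $[c,c]$. We may assume $h>0$. Using (R) and (L), we may also assume that $C_h$ is the only outermost cap.

By Theorem~A, each monomial in the expansion of $\chi_b$ has as many odd exponents as $b$ has odd letters. So we can write $\iota=\iota_0+\iota_1$, where $\iota_0$ removes a letter of the parity of $c$ and $\iota_1$ a letter of the other parity. Then
\[
\iota_0(z^c\wedge f)=(\sqrt{-1})^cf-z^c\wedge\iota_0f,\qquad\iota_1(z^c\wedge f)=-z^c\wedge\iota_1f.
\]
The first identity shows that $\chi_S$ is a multiple of $z^c\wedge\iota_0\chi_S$. In particular $\iota_0\chi_S\neq0$. By \eqref{eq:ds}, $C_h$ has the parity of $c$, so $h$ is even. Moreover $\chi_S$ is a multiple of $z^c\wedge\chi_U$, where $U$ arises by deleting $C_h$. Since $\iota_1\chi_S=0$, we get
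\begin{equation}\label{eq:U}
z^c\wedge\iota_1\chi_U=0.
\end{equation}
If $C_{h-1}$ is the only cap directly under $C_h$, then \eqref{eq:U} is the hypothesis for the diagram with both caps deleted, and we conclude by induction.

Suppose instead that $C_{h-1}=[p,q]$ has a neighbour under $C_h$. By \eqref{eq:dual} we may assume that it has one on the right. Using (R) and (L), we may assume that the caps directly under $C_h$ are exactly $[p,q]$ and $[v,v]$, where $v=q+2$. Equation \eqref{eq:U} holds for this diagram too. Put $U_1=U\setminus\{v\}$ and $U_2=U\setminus\{p,v\}$.

We claim that $\chi_{U_2\cup\{v\}}=z^v\wedge\chi_{U_2}$. If $\chi_Y$ occurs on the right, then $N_I(Y)\le N_I(U_2\cup\{v\})$ for all $I$ by Corollary~\ref{c:mono}. Sets are admissible, so $Y=U_2\cup\{v\}$ by Proposition~\ref{p:rigid}. The coefficient is $1$ by Lemma~\ref{l:lead}(1).

Thus \eqref{eq:U} reads
\[
\kappa_v\,z^c\wedge\chi_{U_1}+\kappa_p\,z^c\wedge z^v\wedge\chi_{U_2}=0.
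\]
Taking the coefficient of $z_1^v$ as $z_1\to\infty$ gives $z^c\wedge\chi_{U_2}=0$. Hence $z^c\wedge\chi_{U_1}=0$. But in $U_1$ there is an odd number $h-1$ of caps over $[c,c]$. This contradicts the induction hypothesis.
\end{proof}

\subsection{Proof of Theorem C}
By Lemma~\ref{l:order}, each maximal ideal $J(d)$ equals $J(b)$ for a unique dominant $b$. In view of Proposition~\ref{p:rigid}, it remains to show that this $b$ is admissible. Let $S$ be its set of letters, $T\subseteq S$ the set of repeated letters, $l=|S|$ and $k=|T|$. We may assume $k>0$. Maximality and Lemma~\ref{l:order}(2,3) give the following property.
\begin{itemize}
\item[$(*)$] If $y$ is a final segment of a word Knuth equivalent to $b$, and $y\preceq d$, then $d$ is a rearrangement of $y$.
\end{itemize}

\emph{Step 1: $[c,c]$ is a cap of $S$ for each $c\in T$.}
Otherwise $c+1\in S$, so $c\notin R(S)$. Let $y$ be the concatenation of $\{t\in T:t\le c\}$ and $S$. By Lemma~\ref{l:caps}, property $(*)$ applies to $y$, and $y^r$ contains the $l+1$ distinct letters of $R(S)\cup\{c\}$. So there is a word $d^r\sim(y^r)^+$ that ends in $l+1$ strictly decreasing letters. Then $y\preceq d$ by Lemma~\ref{l:order}(1).

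The module $L(d)$ is $\alpha$-finite for the last $l$ simple even roots $\alpha$, because its lowest graded piece is. Hence $d$ also ends in $l+1$ strictly decreasing letters. This contradicts $(*)$.

\emph{Step 2: for $y=(T,S)$ we have}
\begin{equation}\label{eq:prod}
\chi_y=\chi^0_T(z_1,\dots,z_k)\,\chi_S(z_{k+1},\dots,z_{k+l}).
\end{equation}
The right side is the numerator of the highest weight module $V$ parabolically induced from a module $F\otimes L(S)$ over $\gl(k)\oplus\pe(l)$, with $F$ simple and finite-dimensional. We show that $V$ is simple.

The opposite nilradical is $\mathfrak u_0\oplus\mathfrak u_{-1}$ with $\mathfrak u_j\subset\g_j$. So
\[
V=\Lambda(\mathfrak u_{-1})\otimes U(\mathfrak u_0)\otimes F\otimes L(S).
\]
The $\mathfrak u_{-1}$-invariants form the summand with the top exterior power. On this summand $\pe(l)_{-1}$ acts only through $L(S)$, because its bracket with $\mathfrak u_0$ lies in $\mathfrak u_{-1}$. So the $\g_{-1}$-invariants of $V$ form its lowest graded piece. Every non-zero submodule therefore meets this piece.

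As a $\g_0$-module, this piece has the character of the parabolic Verma module with numerator $\chi_T^0\chi^0_{R(S)}$. By Step~1 we have $T\subseteq R(S)$. So no other parabolic Verma module for this parabolic subalgebra has the same central character, and the piece is simple.

By Lemma~\ref{l:caps} and Step~1, the letters of $y^r$ are those of $T$ together with those of $R(S)$. Hence the quotient $L(y)$ of $V$ is non-zero in this lowest degree. The kernel of $V\to L(y)$ thus misses the lowest piece, so it is zero. This proves \eqref{eq:prod}.

\emph{Step 3: each $c\in T$ is repeatable.}
Let $X$ be the antisymmetrization of $\chi_y$ in the last $l+1$ variables. By $(*)$, $X$ is a combination of functions $\chi_d$ with $d$ a rearrangement of $y$. If $X\ne0$, its highest homogeneous part is a non-zero combination of monomials with only $l$ distinct exponents. Such a polynomial cannot be antisymmetric in $l+1$ variables. So $X=0$.

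Now expand the determinant $\chi_T^0$ in \eqref{eq:prod} along the variable $z_k$. We get
\[
\sum_{c\in T}\pm\,\chi^0_{T\setminus\{c\}}(z_1,\dots,z_{k-1})\,(z^c\wedge\chi_S)(z_k,\dots,z_{k+l})=0.
\]
The first factors are linearly independent, so $z^c\wedge\chi_S=0$ for all $c\in T$. By Step~1 and Lemma~\ref{l:wedge}, every $c\in T$ is repeatable. Hence $b$ is admissible. \qed

\begin{thebibliography}{BLW}

\bibitem[AS]{AS} H.~H. Andersen and C. Stroppel, \emph{Twisting functors on $\cO$}, Represent. Theory 7 (2003).

\bibitem[B+9]{B+9} M. Balagovic, Z. Daugherty, I. Entova-Aizenbud, I. Halacheva, J. Hennig, M.~S. Im, G. Letzter, E. Norton, V. Serganova and C. Stroppel, \emph{Translation functors and decomposition numbers for the periplectic Lie superalgebra $\mathfrak p(n)$}, Math. Res. Lett. 26 (2019).

\bibitem[BKK]{BKK} P. Baumann, J. Kamnitzer and A. Knutson, \emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, Acta Math. 227 (2021).

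\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \emph{Structure of representations generated by vectors of highest weight}, Funct. Anal. Appl. 5 (1971).

\bibitem[Br]{Br} J. Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\gl(m|n)$}, J. Amer. Math. Soc. 16 (2003).

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. 196 (2008).

\bibitem[BLW]{BLW} J. Brundan, I. Losev and B. Webster, \emph{Tensor product categorifications and the super Kazhdan--Lusztig conjecture}, Int. Math. Res. Not. (2017).

\bibitem[Ch]{Ch} C.-W. Chen, \emph{On semisimplicity of Jantzen middles for the periplectic Lie superalgebra}, arXiv:2108.02617.

\bibitem[CC]{CC} C.-W. Chen and K. Coulembier, \emph{The primitive spectrum and category $\cO$ for the periplectic Lie superalgebra}, Canad. J. Math. 72 (2020); arXiv:1805.08885.

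\bibitem[CP]{CP} C.-W. Chen and Y.-N. Peng, \emph{Parabolic category $\cO^{\mathfrak p}$ for periplectic Lie superalgebras $\pe(n)$}, arXiv:2002.10311.

\bibitem[CLW]{CLW} S.-J. Cheng, N. Lam and W. Wang, \emph{The Brundan--Kazhdan--Lusztig conjecture for general linear Lie superalgebras}, Duke Math. J. 164 (2015).

\bibitem[CR]{CR} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).

\bibitem[Co]{Co} K. Coulembier, \emph{The primitive spectrum of a basic classical Lie superalgebra}, Comm. Math. Phys. 348 (2016).

\bibitem[CM]{CM} K. Coulembier and V. Mazorchuk, \emph{Primitive ideals, twisting functors and star actions for classical Lie superalgebras}, J. Reine Angew. Math. 718 (2016).

\bibitem[CMu]{CMu} K. Coulembier and I.~M. Musson, \emph{The primitive spectrum for $\gl(m|n)$}, Tohoku Math. J. 70 (2018); arXiv:1409.2532.

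\bibitem[ES]{ES} I. Entova-Aizenbud and V. Serganova, \emph{Duflo--Serganova functor and superdimension formula for the periplectic Lie superalgebra}, Algebra Number Theory 16 (2022); arXiv:1910.02294.

\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[Ku]{Ku} J. Kujawa, \emph{Crystal structures arising from representations of $GL(m|n)$}, Represent. Theory 10 (2006).

\bibitem[Le]{Le} E.~S. Letzter, \emph{A bijection of primitive spectra for classical Lie superalgebras of type I}, J. London Math. Soc. 53 (1996).

\bibitem[PS]{PS} I. Penkov and V. Serganova, \emph{Cohomology of $G/P$ for classical complex Lie supergroups $G$ and characters of some atypical $G$-modules}, Ann. Inst. Fourier 39 (1989).

\bibitem[Sa]{Sa} Y. Saito, \emph{PBW basis of quantized universal enveloping algebras}, Publ. Res. Inst. Math. Sci. 30 (1994).

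\end{thebibliography}

\end{document}
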